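\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\su}{\subseteq}
\newcommand{\dimB}{\overline{\dim}_B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Marstrand theorem for Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davey, Ghinassi and Wilson asked for the largest dimension in which a purely unrectifiable planar $1$-set meets a Lipschitz graph, and they found it for self-similar sets. We treat arbitrary sets, in all dimensions and codimensions. For a Borel set $E$ and almost every $k$-plane $V$, the Lipschitz graphs over $V$ capture exactly as much packing dimension as the subsets of $E$ of Assouad dimension at most $k$. For Ahlfors $s$-regular sets this value is $\min\{s,k\}$. It is reached within $\eps$ by a Lipschitz constant that is polynomial in $1/\eps$ if $s\ne k$, and of size $\exp(C\eps^{-1}\log \eps^{-1})$ if $s=k$. In the plane, the latter is optimal among bounds that depend only on the regularity constant. For Hausdorff dimension we give an exact formula in every direction. The typical value is $\min\{\dim_H E,k\}$ for all self-conformal sets, but some Ahlfors regular $1$-sets meet every Lipschitz graph in Hausdorff dimension zero.
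\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A purely unrectifiable set meets each Lipschitz graph in a null set. The intersection can still have large dimension, and Davey, Ghinassi and Wilson \cite{DGW} proposed this dimension as a measure of how far the set is from being rectifiable. Recall that a $1$-set is a Borel set $E$ with $0<\Ha^1(E)<\infty$. The central problem of their article is the following.

\begin{question}\label{Q1}
Given a purely unrectifiable $1$-set $E\su\R^2$, what is the supremum of the dimensions of $E\cap\Ga$ over all Lipschitz graphs $\Ga$?
\end{question}

They proved that the supremum is $1$ when $E$ is self-similar and satisfies the open set condition. Their graph of intersection dimension $1-\eps$ has Lipschitz constant at most $\exp(C\eps^{-1}\log\eps^{-1})$. They left two further problems open.

\begin{question}\label{Q2}
What happens without self-similarity, and in other dimensions and codimensions?
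\end{question}

\begin{question}\label{Q3}
Is this growth of the Lipschitz constant necessary?
\end{question}

We answer Questions \ref{Q1} and \ref{Q2} for arbitrary sets, and Question \ref{Q3} for bounds that depend only on the Ahlfors regularity constant.

Fix integers $1\le k<n$. Let $G(n,k)$ be the space of $k$-dimensional subspaces of $\R^n$, let $\ga$ be its invariant probability measure, and let $P_V$ be the orthogonal projection onto $V\in G(n,k)$. An \emph{$L$-graph over $V$} is a set $\{v+g(v):v\in V\}$ where $g\colon V\to V^\perp$ is $L$-Lipschitz. Taking suprema over all $L$-graphs $\Ga$ over $V$, set
\[
\Delta^H_L(E,V)=\sup_\Ga\dim_H(E\cap\Ga),\qquad \Delta^P_L(E,V)=\sup_\Ga\dim_P(E\cap\Ga),
\]
where $\dim_H$ and $\dim_P$ are the Hausdorff and packing dimensions. We drop the subscript for the supremum over $L$.

Every subset of a graph has Assouad dimension $\dim_A$ at most $k$. For packing dimension, this turns out to be the only obstruction.

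\begin{theorem}[Marstrand theorem for Lipschitz graphs]\label{main}
Let $E\su\R^n$ be a Borel set, and put
\[
D_k(E)=\sup\{\dim_P F: F\su E \text{ is Borel and } \dim_A F\le k\}.
\]
Then $\Delta^P(E,V)\le D_k(E)$ for every $V$, and equality holds for $\ga$-almost every $V$. Moreover,
\[
D_k(E)\ge \frac{k}{\max\{k,\dim_A E\}}\,\dim_P E\ge\frac kn\dim_P E .
\]
\end{theorem}

A set lies on a Lipschitz graph over $V$ exactly when $P_V$ is biLipschitz on it, so this is a biLipschitz form of the projection theorem. The number $D_k(E)$ is a biLipschitz invariant. In particular, nonlinear biLipschitz embeddings of subsets of $E$ into $\R^k$ capture no more packing dimension than a typical orthogonal projection does.

For Ahlfors regular sets we also control the Lipschitz constant. Its behavior changes at $s=k$.

\begin{theorem}[Ahlfors regular sets]\label{regular}
Let $E\su\R^n$ be compact and Ahlfors $s$-regular with constant $A$, where $s>0$. There is $C=C(n,s,A)$ such that, for $L\ge10$,
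\[
\int\Delta^P_L(E,V)\,d\ga(V)\ge\min\{s,k\}-C\cdot
\begin{cases}
L^{-(k-s)}, & s<k,\\
\log\log L/\log L, & s=k,\\
L^{-\min\{1,s-k\}/16}, & s>k.
\end{cases}
\]
\end{theorem}

Since the integrand never exceeds $\min\{s,k\}$, the same bound with $2C$ holds for at least half of the planes $V$.

We turn to Hausdorff dimension. Let $\mu$ be a probability measure on $[0,1)^n$, let $b\ge2$ be an integer, and let $Q_j(x)$ be the $b$-adic cube of side $b^{-j}$ that contains $x$. Write $\mu_Q=\mu|_Q/\mu(Q)$ and
\begin{equation}\label{Ij}
I_j(x,V)=-\log\mu_{Q_j(x)}\{z:|P_V(z-x)|\le2\sqrt n\,b^{-j-1}\}.
\end{equation}

\begin{theorem}[Hausdorff dimension formula]\label{formula}
For every nonempty compact $E\su[0,1)^n$ and every $V\in G(n,k)$,
\[
\Delta^H(E,V)=\sup_{\mu,\,b}\int\liminf_{N\to\infty}\frac1{N\log b}\sum_{j<N}I_j(x,V)\,d\mu(x),
\]
where $\mu$ ranges over the Borel probability measures on $E$ and $b$ over the integers $b\ge2$.
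\end{theorem}

\begin{theorem}[Self-conformal sets]\label{conformal}
Let $E\su\R^n$ be self-conformal, with no separation condition. Then $\Delta^H(E,V)=\min\{\dim_HE,k\}$ for $\ga$-almost every $V$. If $E$ is also Ahlfors regular, then there is $C$ such that, for $L\ge10$,
\[
\int\Delta^H_L(E,V)\,d\ga(V)\ge\min\{\dim_HE,k\}-C\frac{\log\log L}{\log L}.
\]
\end{theorem}

Self-similar sets with the open set condition are Ahlfors regular, so this contains the main theorem of \cite{DGW}. The last theorem shows the limits of these results.

\begin{theorem}[Sets that avoid graphs]\label{examples}
There are absolute constants $A,c>0$ for which the following hold in $\R^2$, with graphs taken over arbitrary lines.
\begin{enumerate}
\item[(a)] There is a compact Ahlfors $1$-regular set $E$ such that $\dim_H(E\cap\Ga)=0$ for every Lipschitz graph $\Ga$.
\item[(b)] For every large $L$ there is a self-similar set $E$, Ahlfors $1$-regular with constant $A$, such that $\dim_P(E\cap\Ga)\le1-c\log\log L/\log L$ for every $L$-graph $\Ga$.
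\item[(c)] There is a compact $1$-set $E$ such that $\dim_P(E\cap\Ga)\le\frac12$ for every Lipschitz graph $\Ga$.
\end{enumerate}
\end{theorem}

The set in (a) meets a Lipschitz \emph{image} in Hausdorff dimension $1$, by \cite[Section 2]{DGW}. So images and graphs can behave as differently as possible. The table lists the smallest value of the supremum in Question \ref{Q1} for three classes of planar $1$-sets.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Class of $1$-sets & Hausdorff dimension & Packing dimension\\
\hline
arbitrary & $0$ & $1/2$\\
Ahlfors regular & $0$ & $1$\\
self-conformal & $1$ & $1$\\
\hline
\end{tabular}
\end{center}

We do not determine the best exponents in Theorem \ref{regular} for $s\ne k$. Also, the sets in (b) depend on $L$, so they do not decide the best rate for one fixed self-similar set.

The closest earlier work is \cite{DGW}, where self-similarity is used to repeat a good projection at most scales. Here the plane is fixed first, and a subset is then selected at random. Several ingredients are borrowed. The sums in Theorem \ref{formula} are a pointwise form of the local entropy averages of Hochman and Shmerkin \cite{HS}, who used them to bound the dimension of projections from below. Theorem \ref{formula} identifies what these averages compute. The selection rule is modeled on the random partitions that Mendel and Naor \cite{MN} used to find large ultrametric subsets. The second moment argument comes from percolation on trees \cite{Lyons}, and the averages over $V$ use the classical energy method \cite{Mat95,Mat15}. For self-conformal sets we pass to a separated subsystem and apply an ergodic theorem, as is done for self-similar sets in \cite{PS,DGW}.

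The value $1/2$ in the table is a counterpart of the Erd\H os--Szekeres bound for finite planar sets, which Alberti, Cs\"ornyei and Preiss \cite{ACP} used to construct Lipschitz graphs. A similar gap between Hausdorff and box dimension occurs for monotone restrictions of continuous functions \cite{KK}. Falconer and Howroyd \cite{FH} proved that the packing dimension of projections is almost surely constant. For intersections with rectifiable curves, see \cite{BH,IV}.

\subsection{Organization of the article}

Section \ref{S:examples} proves Theorem \ref{examples}, and Section \ref{S:prelim} collects preliminaries. Section \ref{S:graph} contains the random construction that underlies all of the positive results. We apply it to arbitrary sets in Section \ref{S:general}, to Ahlfors regular sets in Section \ref{S:regular}, and to self-conformal sets in Section \ref{S:conformal}.

\subsection{Notation}

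Balls $B(x,r)$ are closed, and $\dimB$ is the upper box dimension. A compact set $E$ is Ahlfors $s$-regular with constant $A$ if $A^{-1}r^s\le\Ha^s(E\cap B(x,r))\le Ar^s$ for $x\in E$ and $0<r\le\diam E$. A set is \emph{$(C,a)$-homogeneous} if its intersection with any ball of radius $R$ can be covered by $C(R/r)^a$ balls of radius $r$, for all $r<R$. Its Assouad dimension is the infimum of the $a$ for which this holds with some $C$.

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. The term $O_x(1)$ denotes a quantity bounded uniformly in $N$, with a bound that may depend on $x$. Integrals of $\Delta^H$ and $\Delta^P$ are lower integrals, that is, suprema of integrals of Borel minorants. All other integrands are Borel.

\section{Sets that Avoid Lipschitz Graphs}\label{S:examples}

The first two examples are Venetian blind constructions. Let $e_1,e_2,\dots$ be unit vectors in $\R^2$, and let $\beta_j=|\sin\angle(e_j,e_{j+1})|$. Let $M_j\ge20$ be integers with $M_{j+1}\beta_j\ge20$. Put $\ell_0=1$, $\ell_j=\ell_{j-1}/M_j$, and
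\begin{equation}\label{blind}
E=\Big\{\sum_{j\ge1}a_j\ell_je_j: a_j\in\{0,\dots,M_j-1\}\Big\}.
\end{equation}
Fixing $a_1,\dots,a_j$ gives a \emph{$j$-piece}, whose \emph{base point} is $\sum_{i\le j}a_i\ell_ie_i$. There are $1/\ell_j$ such pieces.

\begin{lemma}[Geometry of the blinds]\label{blindLemma}
\leavevmode
\begin{enumerate}
\item[(i)] A $j$-piece lies within $\ell_j$ of its base point, and within $\ell_{j+1}$ of a segment of length $\ell_j$ parallel to $e_{j+1}$.
\item[(ii)] Two $j$-pieces with the same parent are at distance at least $0.9\beta_j\ell_j$. Two $j$-pieces with different parents are at distance at least $18\ell_j$.
\item[(iii)] $E$ is Ahlfors $1$-regular with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\sum_{i>j}(M_i-1)\ell_i=\ell_j$. The segments of two siblings lie on parallel lines at distance at least $\beta_j\ell_j$. Hence the siblings are at distance at least $\beta_j\ell_j-2\ell_{j+1}\ge0.9\beta_j\ell_j\ge18\ell_{j+1}$. Applying this at the first level where two pieces differ gives the rest of (ii).

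Let $\mu$ give mass $\ell_j$ to each $j$-piece. Take $x\in E$ and $\ell_j\le r<\ell_{j-1}$. By (i) and (ii), $B(x,r)$ meets at most five $(j-1)$-pieces, and at most $5r/\ell_j$ children of each. So $\mu(B(x,r))\le25r$. If $r\ge4\ell_j$, then the ball contains at least $r/(2\ell_j)$ children of the $(j-1)$-piece of $x$, so $\mu(B(x,r))\ge r/2$. If $r<4\ell_j$, we apply this lower bound to the radius $\ell_j/2$. Thus $\mu(B(x,r))\approx r$, which implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Take $e_j=(\cos j,\sin j)$, and choose $M_j\ge25$ so large that $\ell_j\le\ell_{j-1}^{\,j}$. Let $\Ga$ be an $L$-graph over a line $V$. The $e_j$ are dense in the circle, so $|P_Ve_j|\le1/(2+2L)$ for infinitely many $j$. For such $j$, let $x,y\in\Ga$ lie in the same $(j-1)$-piece. By Lemma \ref{blindLemma}(i),
\[
|x-y|\le(1+L)|P_V(x-y)|\le\tfrac12(|x-y|+2\ell_j)+2(1+L)\ell_j .
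\]
Hence $E\cap\Ga$ is covered by $1/\ell_{j-1}\le\ell_j^{-1/j}$ sets of diameter at most $(6+4L)\ell_j$. It follows that $\dim_H(E\cap\Ga)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $q=\lfloor\sqrt{\log L}\rfloor$, and let $e_j$ have argument $j\pi/(2q)$, so that $\beta_j\ge1/q$. Set $M_j=\lceil20qL\rceil$ if $3q$ divides $j$, and $M_j=20q$ otherwise. The set \eqref{blind} is self-similar, with $B=M_1\cdots M_{3q}$ maps of ratio $1/B$. For large $L$ we have $\log B\le2\log L$.

Let $\Ga$ be an $L$-graph over $V$. Since $e_{J+3q}\perp e_J$, at least one of any two consecutive multiples $J$ of $3q$ satisfies $|P_Ve_J|\ge1/\sqrt2$. Fix such a $J$ and a $(J-3q)$-piece $R$. We claim that $\Ga$ meets at most $10B/q$ of the $B$ $J$-pieces in $R$.

There is $j\in(J-3q,J-q]$ with $|P_Ve_j|\le1/q$. Each $(j-1)$-piece projects into an interval of length $\ell_{j-1}/q+2\ell_j$, and so its projection is covered by $2\ell_{j-1}/(q\ell_J)$ intervals of length $\ell_J$. Thus $P_VR$ is covered by $2B/q$ such intervals. The part of $\Ga$ over one of them has diameter at most $(1+L)\ell_J$. By Lemma \ref{blindLemma}(ii), distinct $(J-1)$-pieces are at distance at least $18L\ell_J$, so this part meets at most one of them. The base points of the children of that piece have projections spaced at least $\ell_J/\sqrt2$ apart. Hence at most five children have projections that meet the interval. This proves the claim.

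Iterating the claim gives
\[
\dim_P(E\cap\Ga)\le\dimB(E\cap\Ga)\le1-\frac{\log(q/10)}{2\log B}\le1-c\frac{\log\log L}{\log L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(c)]
Let $D$ be the set of integers in $\bigcup_{m\ge1}(m^2-m,m^2]$. Let $F=\{\sum_{j\in D}a_j2^{-j}:a_j\in\{0,1\}\}$ and $E=F\times F$. We have $\#(D\cap[1,N])\ge N/2$, with equality when $N=m^2+m$. The natural measure and the natural covers therefore give $0<\Ha^1(E)<\infty$.

Over the $m$th block of $D$, each construction square is divided into a $2^m\times2^m$ grid, and an $L$-graph meets at most $C_L2^m$ squares of that grid. No branching occurs between blocks. So the graph meets at most $C_L^m2^{(m^2+m)/2}$ construction squares of side $2^{-(m^2+m)}$. Hence $\dimB(E\cap\Ga)\le1/2$.
\end{proof}

\section{Preliminaries on Dimension and Trees}\label{S:prelim}

We use three standard facts. The first is \cite[Lemma 3.11]{Mat95}: for $z\ne0$,
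\begin{equation}\label{trans}
\ga\{V:|P_Vz|\le\de\}\lesssim_n\min\{1,(\de/|z|)^k\}.
\end{equation}
The second is that if $E$ is Borel and $0<t<\dim_PE$, then there is a probability measure $\mu$ with compact support in $E$ such that
\begin{equation}\label{packmeasure}
\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge t\quad\text{for $\mu$-almost every }x;
\end{equation}
see \cite{JP} and \cite[Chapter 2]{Fal}. The third is a consequence of Baire's theorem: if every nonempty relatively open subset of a nonempty compact set $K$ has upper box dimension at least $t$, then $\dim_PK\ge t$.

\begin{definition}[Flat pairs]
Fix $V$. A pair $x,y$ is \textbf{$L$-flat} if $|x-y|\le L|P_V(x-y)|$.
\end{definition}

By Kirszbraun's theorem, a set in which all pairs are $L$-flat lies on an $L$-graph over $V$.

\begin{definition}[Trees]
Let $\mu$ be a probability measure with compact support $E$, and let $b>1$. A \textbf{tree with base $b$} is a sequence of finite Borel partitions $\Q_0=\{E\},\Q_1,\dots$ of $E$, each refining the previous one, such that:
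\begin{enumerate}
\item the largest diameter of a cell of $\Q_j$ tends to $0$;
\item for some $C_0$, each cell has at most $C_0$ children, and each ball of radius $b^{-j}$ meets at most $C_0$ cells of $\Q_j$.
\end{enumerate}
We write $Q_j(x)$ for the cell of $\Q_j$ that contains $x$.
\end{definition}

When $E\su[0,1)^n$ and $b$ is an integer, the $b$-adic cubes form a tree.

\begin{lemma}[Products along a tree]\label{product}
Suppose that $K_j\ge1$ is constant on the cells of $\Q_{j+1}$, and that $\int_QK_j\,d\mu\le B\mu(Q)$ for all $Q\in\Q_j$ and all $j$. Then for $\mu$-almost every $x$,
\[
\sum_{j<N}\log K_j(x)\le N\log B+O_x(1).
\]
\end{lemma}

\begin{proof}
The products $\prod_{j<N}(K_j/B)$ form a nonnegative supermartingale, so they are bounded almost surely.
\end{proof}

\section{Graph Construction Algorithm}\label{S:graph}

Throughout this section we fix $V$, a probability measure $\mu$ with compact support $E$, and a tree with base $b$. Assign to each cell $Q$ two numbers $u_Q>v_Q>0$ such that
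\begin{equation}\label{parameters}
\diam Q\le L(u_Q-v_Q)\qquad\text{and}\qquad\sup_Q\frac{\diam Q}{v_Q}<\infty.
\end{equation}
With $Q=Q_j(x)$, define
\begin{equation}\label{pj}
p_j(x)=\frac{\mu\{z\in Q_{j+1}(x):|P_V(z-x)|\le v_Q\}}{\mu\{z\in Q_j(x):|P_V(z-x)|\le u_Q\}},\qquad \rho_N=p_0p_1\cdots p_{N-1}.
\end{equation}
By \eqref{parameters}, the children of $Q$ can be split into a bounded number of Borel sets $S$ of diameter at most $v_Q$. On such a set, $p_j\ge\mu(S)/\mu(Q)$. Therefore
\begin{equation}\label{inverse}
\sup_j\int p_j^{-1}\,d\mu<\infty .
\end{equation}
In particular, all $p_j$ are positive outside a $\mu$-null set, which we ignore.

\begin{lemma}[Selection rule]\label{selection}
There are random Borel sets $A_N\su E$ with the following properties.
\begin{enumerate}
\item[(i)] $\Prob(x\in A_N)=\rho_N(x)$.
\item[(ii)] Any two points of $A_N$ in different cells of $\Q_N$ form an $L$-flat pair.
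\item[(iii)] If $j<N$ and $Q_{j+1}(x)\ne Q_{j+1}(y)$, then $\Prob(x,y\in A_N)\le\rho_N(x)\rho_N(y)/\rho_{j+1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each cell $Q$ of positive measure, draw an infinite sequence of independent points with law $\mu_Q$. Different cells use independent sequences. The \emph{leader} of $x\in Q$ is the first term $z$ of the sequence with $|P_V(z-x)|\le u_Q$. We say that $x$ \emph{passes} at $Q$ if its leader exists, lies in the same child of $Q$ as $x$, and satisfies $|P_V(z-x)|\le v_Q$. Let $A_N$ consist of the points $x$ that pass at $Q_0(x),\dots,Q_{N-1}(x)$. The probability of passing at $Q_j(x)$ is $p_j(x)$, which gives (i).

Suppose that $x$ and $y$ both pass at $Q$, and that $|P_V(x-y)|\le u_Q-v_Q$. Then the leader of each point is an eligible leader for the other. So the two leaders coincide, and $x$ and $y$ lie in the same child. Now let $x,y\in A_N$ lie in different cells of $\Q_N$, and let $Q$ be their last common cell. It follows that $|P_V(x-y)|>u_Q-v_Q\ge|x-y|/L$, which is (ii).

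For (iii), discard the requirement that $x$ pass at levels $0,\dots,j$. The remaining requirements on $x$ and $y$ involve distinct cells, so they are independent.
\end{proof}

The dimension that survives the selection is governed by
\begin{equation}\label{Lambda}
\Lambda_N(x)=\log\frac{\Prob(x\in A_N)}{\mu(Q_N(x))}.
\end{equation}

\begin{proposition}[Graph construction for Hausdorff dimension]\label{graphH}
For the sets of Lemma \ref{selection},
\[
\Delta_L^H(E,V)\ge\esssup_x\,\liminf_{N\to\infty}\frac{\Lambda_N(x)}{N\log b}.
\]
\end{proposition}

\begin{proof}
Let $0<t<t'$ be smaller than the right-hand side. By \eqref{inverse} and the Borel--Cantelli lemma, $p_j(x)\ge j^{-2}$ for all large $j$, for almost every $x$. Hence there is a Borel set $G$ with $\mu(G)>0$ on which
\[
\frac{\mu(Q_j(x))}{\rho_{j+1}(x)}\le Cb^{-t'j}\qquad\text{for all }j\ge0.
\]
Define the random measure $\nu_N=1_{G\cap A_N}\,\rho_N^{-1}\mu$. Its expected mass is $\mu(G)$.

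Sort the pairs $x,y$ according to the last level $j\le N$ at which they share a cell. For $j<N$ use Lemma \ref{selection}(iii), and for $j=N$ use $\Prob(x,y\in A_N)\le\rho_N(y)$. For $i\le N$ this gives
\[
\Ex\sum_{Q\in\Q_i}\nu_N(Q)^2\le\int_G\sum_{j=i}^N\frac{\mu(Q_j(x))}{\rho_{j+1}(x)}\,d\mu(x)\lesssim b^{-t'i}.
\]
So $\mathcal E_N=\sum_{i\le N}b^{ti}\sum_{Q\in\Q_i}\nu_N(Q)^2$ has bounded expectation. For a small $\eta>0$ independent of $N$, we can therefore choose for each $N$ an outcome with $\nu_N(E)-\eta\mathcal E_N\ge\mu(G)/2$. Since $\nu_N(E)^2\le\mathcal E_N$, these measures have mass between $\mu(G)/2$ and $1/\eta$, and $\mathcal E_N\le\eta^{-2}$.

Let $\nu\ne0$ be a weak limit of a subsequence. By Lemma \ref{selection}(ii), and because the diameters of the cells tend to zero, all pairs in the support of $\nu$ are $L$-flat. Each cube of a grid with side $b^{-i}$ meets boundedly many cells of $\Q_i$. So for $i\le N$, the Cauchy--Schwarz inequality gives
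\[
(\nu_N\times\nu_N)\{|x-y|<b^{-i}\}\lesssim\sum_{Q\in\Q_i}\nu_N(Q)^2\lesssim b^{-ti}.
\]
This bound passes to $\nu$, which therefore has finite $\tau$-energy for every $\tau<t$. Its support is a subset of $E$ that lies on an $L$-graph and has Hausdorff dimension at least $t$.
\end{proof}

The version for packing dimension needs no independence. We state it for general random sets.

\begin{proposition}[Graph construction for packing dimension]\label{graphP}
Let $A_N\su E$ be random Borel sets, with the event $\{x\in A_N\}$ jointly measurable in $x$ and the outcome. Suppose that any $x,y\in A_N$ with $Q_N(x)\ne Q_N(y)$ and $|x-y|>b^{-N}$ form an $L$-flat pair. Then, with $\Lambda_N$ as in \eqref{Lambda},
\[
\Delta^P_{2L}(E,V)\ge\esssup_x\,\limsup_{N\to\infty}\frac{\Lambda_N(x)}{N\log b}.
\]
\end{proposition}

\begin{proof}
Let $0<t<t'$ be smaller than the right-hand side. Choose a nonempty compact set $G$ that equals the support of $\mu|_G$, and each of whose points lies in infinitely many of the sets $G_N=\{x\in G:\Lambda_N(x)>t'N\log b\}$.

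Let $U$ be an open set that meets $G$. By the Borel--Cantelli lemma, $\mu(G_N\cap U)\ge N^{-2}$ for infinitely many $N$. For these $N$,
\[
\Ex\int_{A_N\cap G_N\cap U}\frac{d\mu(x)}{\mu(Q_N(x))}=\int_{G_N\cap U}e^{\Lambda_N}\,d\mu\ge N^{-2}b^{t'N}.
\]
So for some outcome, $A_N\cap G\cap U$ meets at least $N^{-2}b^{t'N}$ cells of $\Q_N$. Choose one point in each of these cells, and keep a fraction $1/C_0$ of the points with mutual distances greater than $b^{-N}$. We conclude that for arbitrarily small $\de$, the set $G\cap U$ contains a $\de$-separated set with at least $\de^{-t}$ points, in which all pairs are $L$-flat.

We now build generations of closed balls centered in $G$, starting from any such ball. Given a ball $B$ of generation $i\ge1$, choose a set as above in the interior of $B$, with $\de<1/i$. Surround its points by balls inside $B$ of radius less than $\de/10$. Make them so small that points in different balls form $2L$-flat pairs. These balls are the children of $B$.

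The limit set $K$ is a compact subset of $G$, and all of its pairs are $2L$-flat. Each $K\cap B$ contains a $\de/2$-separated set with at least $\de^{-t}$ points, where $\de$ is the scale chosen for $B$. So every nonempty relatively open subset of $K$ has upper box dimension at least $t$, and $\dim_PK\ge t$.
\end{proof}

One choice of parameters will be used repeatedly. Suppose that $v_Q$ is at least the diameter of every child of $Q$. Then the numerator in \eqref{pj} is $\mu(Q_{j+1}(x))$, and the product telescopes:
\begin{equation}\label{telescope}
\Lambda_N(x)=-\sum_{j<N}\log\mu_{Q_j(x)}\{z:|P_V(z-x)|\le u_{Q_j(x)}\}.
\end{equation}

\section{The General Case}\label{S:general}

In this section $\mu$ has compact support in $[0,1)^n$, and we use the $b$-adic tree. For a cube $Q$ of side $b^{-j}$ we take $v_Q=\sqrt n\,b^{-j-1}$ and $u_Q=2v_Q$. Then \eqref{parameters} holds with $L=b$, and \eqref{telescope} reads
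\[
\Lambda_N=\sum_{j<N}I_j,
\]
with $I_j$ as in \eqref{Ij}. Put $q_j(x)=\mu(Q_{j+1}(x))/\mu(Q_j(x))$. For a cube $R$ of side $\ell$, let $R^{(i)}$ be the concentric cube of side $(2^{i+1}+1)\ell$. It contains $B(x,2^i\ell)$ for every $x\in R$.

\begin{proof}[Proof of Theorem \ref{formula}]
The inequality ``$\ge$'' is Proposition \ref{graphH}. For the converse, let $\Ga$ be an $L$-graph over $V$, and let $0<t<\dim_H(E\cap\Ga)$. Frostman's lemma gives a probability measure $\mu$ on $E\cap\Ga$ with $\mu(B(x,r))\lesssim r^t$. If $x,z\in\Ga$ and $|P_V(z-x)|\le2\sqrt n\,b^{-j-1}$, then $z\in Q_{j+1}(x)^{(i)}$ for some $i$ that depends only on $n$ and $L$. Hence
\[
I_j\ge\log\frac1{q_j}-\log K_j,\qquad\text{where }K_j(x)=\frac{\mu(Q_j(x)\cap Q_{j+1}(x)^{(i)})}{\mu(Q_{j+1}(x))}.
\]
The enlarged cubes have overlap at most some $B=B(n,L)$, so Lemma \ref{product} applies to $K_j$. Since $q_0\cdots q_{N-1}=\mu(Q_N(x))\lesssim b^{-tN}$, we obtain
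\[
\liminf_{N\to\infty}\frac1{N\log b}\sum_{j<N}I_j\ge t-\frac{\log B}{\log b}
\]
almost everywhere. Now let $b\to\infty$.
\end{proof}

\begin{proposition}[Average over planes]\label{average}
Let $E$ be a Borel set that is $(C_E,a)$-homogeneous, with $a\ge k$. There is $C=C(n,a,C_E)$ such that, for $L\ge10$,
\[
\int\Delta_L^P(E,V)\,d\ga(V)\ge\frac ka\dim_PE-C\frac{\log\log L}{\log L}.
\]
\end{proposition}

\begin{proof}
Let $0<t<\dim_PE$, and choose $\mu$ as in \eqref{packmeasure}. After a dilation and a translation, its support lies in $[0,1)^n$. Choose $b=2^m$ with $2b\le L<4b$.

Fix $x$ and $j$, and write $Q=Q_j(x)$ and $R=Q_{j+1}(x)$. Define
\[
K_j(x)=\sum_{i=0}^m\frac{\mu(Q\cap R^{(i)})}{2^{ia}\mu(R)}\ge1.
\]
By homogeneity, a given point lies in $R^{(i)}$ for at most $C2^{ia}$ of the children $R$ that have positive measure. Therefore $\int_QK_j\,d\mu\le C(m+1)\mu(Q)$.

Since $Q\su R^{(m)}$, the estimate \eqref{trans} gives
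\[
\int e^{-I_j(x,V)}\,d\ga(V)\lesssim\sum_{i=0}^m2^{-ik}\mu_Q(R^{(i)}).
\]
We have $\mu_Q(R^{(i)})\le\min\{1,2^{ia}K_jq_j\}\le(2^{ia}K_jq_j)^{k/a}$, because $k/a\le1$. So each term of the sum is at most $K_jq_j^{k/a}$. By Jensen's inequality,
\[
\int I_j(x,V)\,d\ga(V)\ge\frac ka\log\frac1{q_j(x)}-\log K_j(x)-\log(m+1)-C.
\]
Summing over $j<N$ and using Lemma \ref{product}, we find that for almost every $x$,
\[
\int\Lambda_N\,d\ga\ge\frac ka\log\frac1{\mu(Q_N(x))}-N\big(2\log(m+1)+C\big)-O_x(1).
\]

Next, $0\le\Lambda_N\le-\log\mu(Q_N(x))$ for every $V$. By the Borel--Cantelli lemma, for almost every $x$ the right-hand side is at most $(n+1)N\log b$ once $N$ is large. We may therefore apply the reverse Fatou lemma in $V$. Together with \eqref{packmeasure} and $Q_N(x)\su B(x,\sqrt n\,b^{-N})$, it gives
\[
\int\limsup_{N\to\infty}\frac{\Lambda_N}{N\log b}\,d\ga\ge\frac ka\,t-\frac{2\log(m+1)+C}{m\log2}
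\]
for almost every $x$. Integrate in $x$, exchange the integrals, and apply Proposition \ref{graphP}. Finally, let $t\uparrow\dim_PE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Lipschitz graph is biLipschitz equivalent to $\R^k$, so $\dim_A(E\cap\Ga)\le k$. Thus $\Delta^P(E,V)\le D_k(E)$ for every $V$.

Let $F\su E$ be Borel, and let $a>\max\{k,\dim_AF\}$. Applying Proposition \ref{average} to $F$ and letting $L\to\infty$, we get
\begin{equation}\label{mean}
\int\Delta^P(E,V)\,d\ga(V)\ge\frac ka\dim_PF.
\end{equation}
If $\dim_AF\le k$, we may let $a\downarrow k$. So the lower integral of $\Delta^P(E,\cdot)$ is at least $D_k(E)$, which forces equality almost everywhere. The lower bound for $D_k(E)$ is \eqref{mean} with $F=E$.
\end{proof}

\section{The Ahlfors Regular Case}\label{S:regular}

Here we prove Theorem \ref{regular}. We may assume that $L$ is large, and changing $L$ by a constant factor only affects $C$. Rescale so that $\diam E=1/2$ and $E\su[0,1)^n$, and let $\mu$ be normalized Hausdorff measure on $E$. Implicit constants depend only on $n$, $s$ and $A$.

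The set $E$ is $(C,s)$-homogeneous and $\dim_PE=s$. So the case $s=k$ is Proposition \ref{average} with $a=k$. In the other two cases we use the dyadic tree and make a selection at every dyadic scale.

\subsection{Dimension less than $k$}

Fix $V$. For $j\ge0$, put $r=2^{-j}$ and $w=r/(2L)$, and define the disjoint sets
\[
S_j(x)=B(x,w),\qquad T_j(x)=\{z: r/4\le|z-x|\le2r,\ |P_V(z-x)|\le3w\}.
\]
For each $j$, independently, draw an infinite sequence of independent points with law $\mu$. Say that $x$ passes at level $j$ if this sequence enters $S_j(x)$ before it enters $T_j(x)$. This has probability
\[
p_j(x)=\frac{\mu(S_j(x))}{\mu(S_j(x))+\mu(T_j(x))}.
\]
Let $A_N$ be the set of points of $E$ that pass at all levels $j<N$.

Suppose that $r/2<|x-y|\le r$ and that the pair $x,y$ is not $L$-flat. Then $S_j(y)\su T_j(x)$ and $S_j(x)\su T_j(y)$, so $x$ and $y$ cannot both pass at level $j$. Thus $A_N$ satisfies the hypothesis of Proposition \ref{graphP}.

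By \eqref{trans} and regularity, $\int\mu(T_j(x))\,d\ga\lesssim L^{-k}r^s$, while $\mu(S_j(x))\gtrsim L^{-s}r^s$. Hence $\int\log(1/p_j(x))\,d\ga\lesssim L^{s-k}$ for all $x\in E$. Also,
\[
\Lambda_N\ge sN\log2-C-\sum_{j<N}\log(1/p_j).
\]
Fatou's lemma now gives
\[
\iint\limsup_{N\to\infty}\frac{\Lambda_N}{N\log2}\,d\mu\,d\ga\ge s-CL^{s-k},
\]
and Proposition \ref{graphP} completes this case.

\subsection{Dimension greater than $k$}

Let $\sigma=\frac14\min\{1,s-k\}$, and let $0<u\le1/4$. For a cube $Q$ of side $2^{-j}$, take $u_Q=u2^{-j}$ and $v_Q=(1-u)u_Q$ in Lemma \ref{selection}. Then \eqref{parameters} holds with $L=\sqrt n/u^2$. Put $u'=2u(1-u)\in[u,2u]$ and
\[
m_j(x,r)=\mu\{z\in Q_j(x):|P_V(z-x)|\le r2^{-j}\}.
\]
Since $p_j=m_{j+1}(x,u')/m_j(x,u)$ and $m_0\le1$,
\begin{equation}\label{fine}
\Lambda_N\ge\sum_{j=1}^N\log\frac{m_j(x,u')}{m_j(x,u)}-\log\frac{\mu(Q_N(x))}{m_N(x,u)}.
\end{equation}
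As in \eqref{inverse}, the last quotient has $\mu$-integral bounded independently of $N$. So its logarithm is $o(N)$ almost everywhere. Define
\[
d_j(x,V)=\log_+\frac{m_j(x,u)/u^k}{m_j(x,u')/(u')^k}\in[0,k\log2].
\]
The $j$th term of the sum in \eqref{fine} is at least $k\log2-Cu-d_j$. We claim that
\begin{equation}\label{claim}
\iint d_j\,d\mu\,d\ga\lesssim u^{\sigma/2}\qquad\text{for all }j.
\end{equation}
Given the claim, Fatou's lemma and Proposition \ref{graphP} yield $\int\Delta^P_{2L}(E,V)\,d\ga\ge k-Cu^{\sigma/2}$. This is the required bound, since $u\approx L^{-1/2}$.

To prove \eqref{claim}, fix a cube $Q$ of side $2^{-j}$ and positive measure. Let $\nu$ be $\mu_Q$ rescaled to the unit cube, so that $\nu(B(x,r))\lesssim r^s2^{-js}/\mu(Q)$. Note that $k+2\sigma<s\le n$. The standard Sobolev estimate for projections \cite[Chapter 5]{Mat15} gives
\begin{equation}\label{sobolev}
\int\|P_V\nu\|_{H^\sigma(V)}^2\,d\ga(V)\lesssim\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^{k+2\sigma}}\lesssim\frac{2^{-js}}{\mu(Q)}.
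\end{equation}
For almost every $V$, let $f$ be the density of $P_V\nu$, and let $f_r(y)$ be its average over the ball in $V$ with center $y$ and radius $r$. For any $\lambda>0$,
\[
\int d_j\,d\mu_Q=\int f\log_+\frac{f_u}{f_{u'}}\le k\log2\int_{\{f_{u'}<\lambda\}}f+\frac1\lambda\int|f_u-f_{u'}|\,f.
\]
Cover the support of $f$ by $Cu^{-k}$ sets of diameter at most $u'$. Any such set that meets $\{f_{u'}<\lambda\}$ has mass at most $C\lambda u^k$. So the first term is at most $C\lambda$. By Plancherel's theorem, $\|f_u-f_{u'}\|_2\lesssim u^\sigma\|f\|_{H^\sigma}$, so the second term is at most $C\lambda^{-1}u^\sigma\|f\|^2_{H^\sigma}$.

Take $\lambda=u^{\sigma/2}$, integrate in $V$ using \eqref{sobolev}, multiply by $\mu(Q)$, and sum over $Q$. At most $C2^{js}$ cubes meet $E$, so \eqref{claim} follows. This completes the proof of Theorem \ref{regular}.

\section{The Self-Conformal Case}\label{S:conformal}

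Let $\Omega\su\R^n$ be a bounded domain. Consider finitely many injective conformal maps $f_i$, defined on a neighborhood of $\overline\Omega$, with $f_i(\overline\Omega)\su\Omega$ and $\sup_\Omega\|Df_i\|<1$. Conformal means that each $Df_i(x)$ is a positive multiple of an orthogonal matrix. Since $n\ge2$, such maps are smooth. Their attractor $E$ is called \emph{self-conformal}. We assume that $E$ is not a point, and we put $s=\dim_HE$.

For a word $w$, let $f_w$ be the corresponding composition, and let $r_w=\max_E\|Df_w\|$. We use two standard facts; see \cite{MU,AKT}. First, uniformly in $w$ and in $x,y\in E$,
\begin{equation}\label{distortion}
\begin{gathered}
\|Df_w(x)\|\approx r_w,\qquad|f_w(x)-f_w(y)|\approx r_w|x-y|,\\
|f_w(y)-f_w(x)-Df_w(x)(y-x)|\lesssim r_w|y-x|^2.
\end{gathered}
\end{equation}
Second, if the sets $f_i(E)$ are disjoint, then $E$ is Ahlfors $s$-regular. In this section constants may depend on the system, but not on the parameter $\de$ below.

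\subsection{Extracting a subsystem}

Let $\de>0$ be small, and let $z_1,\dots,z_M$ be a maximal $\de$-separated subset of $E$. For each $i$, follow a coding of $z_i$ up to the first word $w$ with $\diam f_w(E)\le\de/4$, and call this map $g_i$. Then $\|Dg_i\|\approx\de$ on $E$, and the sets $g_i(E)$ are $\de/2$-separated. From now on words are formed from the $g_i$, and \eqref{distortion} holds for $g_w$ with the same constants.

Let $E'\su E$ be the attractor of the maps $g_i$, and let $\mu$ be its uniform Bernoulli measure. By \eqref{distortion}, the sets $g_w(E')$ with $|w|=j$ are $(c\de)^j$-separated. They therefore form a tree with base $b=C/\de$, and each ball of radius $b^{-j}$ meets at most one cell of level $j$. In particular,
\begin{equation}\label{subdim}
\dim_HE'\ge\frac{\log M}{\log(C/\de)}.
\end{equation}

\subsection{Building the graph}

\begin{proof}[Proof of Theorem \ref{conformal}]
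Suppose first that $E$ is Ahlfors $s$-regular. Then $M\approx\de^{-s}$, and $\mu(B(y,r))\lesssim r^s$ for $r\ge\de$. For $Q=g_w(E')$, let $v_Q=C_1\de r_w$ and $u_Q=2v_Q$, where $C_1$ is so large that $v_Q$ bounds the diameters of the children. Then \eqref{parameters} holds with $L=C/\de$, and \eqref{telescope} applies.

For $x\in g_i(E')$, write $x=g_i(Tx)$, and let $O(x)$ be the orthogonal part of $Dg_i(Tx)$. The map
\[
S(x,V)=(Tx,\,O(x)^{-1}V)
\]
preserves $\mu\times\ga$. With a large constant $C_2$, define
\[
\Phi(y,W)=-\log\mu_{Q_1(y)}\{z:|P_W(z-y)|\le C_2\de^2\}.
\]
The set in braces contains $Q_2(y)$, so $0\le\Phi\le\log M$.

Let $j\ge1$, and write $x=g_w(y)$ with $|w|=j-1$ and $y=T^{j-1}x$. By the chain rule, $S^{j-1}(x,V)=(y,W)$, where $W$ is the preimage of $V$ under $Dg_w(y)$. The map $g_w$ carries $\mu_{Q_1(y)}$ to $\mu_{Q_j(x)}$. Suppose that $z\in Q_1(y)$ and $|P_V(g_w(z)-x)|\le u_{Q_j(x)}$. We have $u_{Q_j(x)}\lesssim\de^2r_w$ and $|z-y|\le\de$. So \eqref{distortion} gives $|P_W(z-y)|\le C_2\de^2$, provided that $C_2$ is large. It follows from \eqref{telescope} that
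\[
\Lambda_N\ge\sum_{j=1}^{N-1}\Phi(S^{j-1}(x,V)).
\]
By Birkhoff's theorem, the ergodic averages of $\Phi$ converge almost everywhere to a function with the same integral as $\Phi$. Proposition \ref{graphH} therefore gives
\[
\int\Delta^H_L(E,V)\,d\ga(V)\ge\frac1{\log b}\iint\Phi\,d\mu\,d\ga.
\]
Finally, by \eqref{trans} and \eqref{distortion},
\[
\int e^{-\Phi(y,W)}\,d\ga(W)\lesssim\int\min\Big\{1,\frac{\de^k}{|z-Ty|^k}\Big\}\,d\mu(z)\lesssim\de^{\min\{s,k\}}\log\frac1\de .
\]
Jensen's inequality yields $\iint\Phi\ge\min\{s,k\}\log(1/\de)-\log\log(1/\de)-C$. Since $b\approx L\approx1/\de$, this proves the quantitative assertion.

Now let $E$ be arbitrary, and let $t<s$. For small $\de$ we have $M\ge\de^{-t}$. So by \eqref{subdim}, $E$ contains self-conformal sets $E'$ with disjoint first-level pieces and with dimension arbitrarily close to $s$. These sets are Ahlfors regular. Applying the first part to them and letting $L\to\infty$ gives $\int\Delta^H(E,V)\,d\ga\ge\min\{s,k\}$. As $\Delta^H(E,V)\le\min\{s,k\}$ for every $V$, equality holds almost everywhere.
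\end{proof}

\end{document}
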